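\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathfrak{S}_k}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TT}{TT}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[A linear Tverberg bound for matroids]{Tverberg-type theorems for matroids:\\ A linear bound and sharp thresholds}
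\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\'ar\'any, Kalai, and Meshulam conjectured that the $k$-fold deleted join of a matroid of rank~$r$ with sufficiently many disjoint bases is $(kr-2)$-connected. Blagojevi\'c, Haase, and Ziegler disproved this for $k=2$, but showed that their counterexamples still satisfy the Radon theorem predicted by the conjecture. We prove that the predicted Tverberg-type theorems hold for all matroids: Given $2k$ disjoint bases, the deleted join receives an equivariant map from a $(kr-2)$-connected free complex. The number~$2k$ is optimal for every prime power~$k$. For matroids of rank $d+1$ with $b$ disjoint bases, our method raises the lower bound for the topological Tverberg number from $\sqrt b/4$ to $(\frac12-o(1))b$, uniformly in~$d$. It also yields the optimal topological Radon theorem for every rank and every number of disjoint bases. For fixed~$d$, a separate argument gives the asymptotically optimal bound $(1-o(1))b$.
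\end{abstract}

\maketitle

\section{Introduction and statement of main results}
\label{sec:intro}

Consider a finite simplicial complex~$\Sigma$ and a continuous map $f\colon\Sigma\to\R^d$, where $d\ge1$. We say that $k$ pairwise disjoint faces of~$\Sigma$ form a \emph{Tverberg $k$-partition} of~$f$ if their images have a point in common. The largest~$k$ for which such faces exist for every~$f$ is the \emph{topological Tverberg number} $\TT(\Sigma,d)$. For the simplex of dimension $(k-1)(d+1)$ this number equals~$k$ if $k=2$ \cite{BB}, if $k$ is a prime \cite{BSS}, and if $k$ is a prime power \cite{Oz} \cite{Vo}. For other~$k$ it can be smaller \cite{Fr} \cite{MW}. The colored Tverberg theorems concern the join of $d+1$ sets of $b$ points each. Here \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV} obtained Tverberg $k$-partitions for primes~$k$ and $b\ge 2k-1$. The optimal value $k=b$, conjectured for affine maps by B\'ar\'any and Larman \cite{BL}, was established by Blagojevi\'c, Matschke, and Ziegler \cite{BMZ} when $b+1$ is a prime, and recently by Sober\'on \cite{So} when $b$ is a prime.

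Both kinds of complexes are matroids. B\'ar\'any, Kalai, and Meshulam \cite[Thm.\,1]{BKM} proved that $\TT(M,d)\ge\sqrt b/4$ for every matroid~$M$ of rank $d+1$ with $b$ disjoint bases. Blagojevi\'c, Haase, and Ziegler \cite[Sec.\,4.1]{BHZ} extended the argument to other ranks. To our knowledge the order of magnitude~$\sqrt b$ has not been improved since.

These bounds come from the \emph{join scheme}. The symmetric group~$\Sk$ acts on the $k$-fold deleted join $\Sigma^{*k}_\Delta$ and on $W_k=\{x\in\R^k: x_1+\dots+x_k=0\}$. A map $f\colon \Sigma\to\R^d$ with no Tverberg $k$-partition induces an $\Sk$-equivariant map
\begin{equation}\label{eq:test}
\Sigma^{*k}_\Delta\longrightarrow S\big(W_k^{\oplus(d+1)}\big)
\end{equation}
to a sphere of dimension $(k-1)(d+1)-1$; see \cite[Ch.\,6]{Ma}. If $k$ is a prime power, sufficient connectivity of the deleted join rules out such a map. This was the motivation for the following conjecture.

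\begin{conjecture}[B\'ar\'any, Kalai, and Meshulam {\cite[Conj.\,4]{BKM}}]\label{conj:bkm}
For each~$k$ there is a number~$n_k$ such that $M^{*k}_\Delta$ is $(kr-2)$-connected whenever $M$ is a matroid of rank~$r$ with $n_k$ disjoint bases.
\end{conjecture}

The main theorem of \cite{BHZ} refutes the conjecture for $k=2$ by a family of matroids~$M_r$ of rank~$r$ with $r$ disjoint bases. On the other hand, an index calculation for this particular family shows that $\TT(M_r,2r-2)\ge2$ for $r\ge 3$, just as the conjecture would have predicted \cite[Thm.\,1.3]{BHZ}. Is this a special feature of~$M_r$, or do the equivariant consequences of the conjecture hold in general? Our main result shows that they hold for all matroids and all~$k$, with $n_k=2k$.

\begin{theorem}[Equivariant form of Conjecture \ref{conj:bkm}]\label{thm:main}
Let $k\ge2$ be an integer and let $M$ be a matroid of rank $r\ge1$ with $2k$ disjoint bases. Then there is a finite $(kr-2)$-connected free $\Sk$-CW complex~$Z$ with an $\Sk$-equivariant map $Z\to M^{*k}_\Delta$.

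For every prime power~$k$, this statement is false with $2k-1$ in place of~$2k$.
\end{theorem}

The complex~$Z$ is built over the poset of $k$-tuples of disjoint sets \emph{that all have the same closure}. The key step is a lower bound for the connectivity of this poset, valid for every loopless matroid; see Theorem~\ref{thm:poset}. The advantage of such a tuple is that it uses no element outside its closure~$F$. Hence the contraction $M/F$, which again has $2k$ disjoint bases, remains entirely available for extending it.

From this construction we determine when the join scheme succeeds for matroids.

\begin{theorem}[Topological Tverberg theorem for matroids]\label{thm:tverberg}
Let $k\ge 2$ be a prime power and let $M$ be a matroid of rank~$r$ with $b$ disjoint bases. If
\begin{equation}\label{eq:cond}
\min\{b,2k\}\cdot r>2(k-1)(d+1),
\end{equation}
then there is no equivariant map \eqref{eq:test} for $\Sigma=M$, and so $\TT(M,d)\ge k$.

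Conversely, if $1\le r\le d+1$ and \eqref{eq:cond} fails, then the equivariant map \eqref{eq:test} exists for some matroid of rank~$r$ with $b$ disjoint bases.
\end{theorem}

For $r=d+1$ condition \eqref{eq:cond} reads $b\ge2k-1$. Thus the theorem of \v{Z}ivaljevi\'c and Vre\'cica holds for all matroids, with the same bound. Taking for~$k$ a power of~$2$, respectively a prime close to~$b/2$, we get for rank $d+1$ that
\[
\TT(M,d)>\tfrac b4\qquad\text{and}\qquad \TT(M,d)\ge\big(\tfrac12-o(1)\big)\,b\quad\text{as } b\to\infty,
\]
uniformly in~$d$. No bound larger than~$b$ is possible, as the uniform matroid on $b(d+1)$ elements shows; see Lemma~\ref{lem:generic}. In fixed dimension we close the remaining gap asymptotically, by an argument that does not use the join scheme.

\begin{theorem}[Asymptotically optimal bound in fixed dimension]\label{thm:fixed}
For every $d\ge1$ and $\eps>0$ there is a number~$b_0$ such that $\TT(M,d)\ge(1-\eps)b$ for every matroid~$M$ of rank $d+1$ with $b\ge b_0$ disjoint bases.
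\end{theorem}

We do not know whether $b_0$ can be chosen independently of~$d$. Nor do we settle whether $\TT(M,d)\ge b$ always holds in rank $d+1$; this would imply the B\'ar\'any--Larman conjecture.

Besides the proofs of Theorems \ref{thm:tverberg} and \ref{thm:fixed}, Section~\ref{sec:further} contains the following results.
\begin{compactitem}
\item For all $r$ and $b\ge2$ we find the largest~$d$ such that every matroid of rank~$r$ with $b$ disjoint bases satisfies a topological Radon theorem in~$\R^d$; see Corollary~\ref{cor:radon}. For $b\ge4$ it is $2r-2$. Thus the conclusion of \cite[Thm.\,1.3]{BHZ} holds for every matroid with four disjoint bases.
\item Conjecture~\ref{conj:bkm} itself fails for every $k\ge2$. Moreover, the connectivity of $M^{*k}_\Delta$ can be too low to give $\TT(M,d)\ge k$ in rank $d+1$ even with $\lfloor k^2/4\rfloor$ disjoint bases, for $k\ge 8$; see Proposition~\ref{prop:failure} and the discussion after it.
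\end{compactitem}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Terminology}

We write $[k]=\{1,\dots,k\}$. All complexes and posets are finite, and a simplicial complex is not distinguished from its geometric realization. For a complex~$\Sigma$ with vertices in~$E$, the \emph{deleted join} $\Sigma^{*k}_\Delta$ has the faces $\bigcup_i\sigma_i\times\{i\}\subseteq E\times[k]$, where $\sigma_1,\dots,\sigma_k\in\Sigma$ are pairwise disjoint and possibly empty. We call $E\times\{i\}$ a \emph{row} and $\{e\}\times[k]$ a \emph{column}.

A matroid~$M$ on the ground set~$E$ is identified with its complex of independent sets; see \cite{Ox} for background. We denote its rank function by~$\rk$, its closure operator by~$\cl$, and restriction and contraction by $M|A$ and $M/A$. The uniform matroid of rank~$m$ on $n$ elements is $U_{m,n}$. The \emph{truncation} of~$M$ to rank~$s$ consists of the independent sets of size at most~$s$. ``With $b$ disjoint bases'' always means at least~$b$. If $M$ has rank~$r$, then each basis has at least $r-\rk F$ elements outside a flat~$F$. So if $M$ has $b$ disjoint bases, then
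\begin{equation}\label{eq:packing}
|E\setminus F|\ge b\,(r-\rk F)\qquad\text{for every flat } F.
\end{equation}
Deleting loops changes neither the complex nor its bases. If $F$ is a flat, then $M/F$ has no loops.

The order complex of a poset~$P$ is denoted by $\|P\|$. A subset $U\subseteq P$ is an \emph{up-set} if $P_{\ge x}\subseteq U$ for all $x\in U$. For up-sets $U$ and~$U'$ we have $\|U\cup U'\|=\|U\|\cup\|U'\|$, because an up-set that contains the least element of a chain contains the whole chain.

\subsection{Connectivity and equivariant maps}

Let $\eta(K)$ be the supremum of all~$t$ such that $K$ is $(t-2)$-connected. The empty space has $\eta=0$, and every other space has $\eta\ge1$. We use the following standard facts.
\begin{compactenum}[(F1)]
\item Joins satisfy $\eta(K*L)\ge\eta(K)+\eta(L)$ \cite[Sec.\,4.4]{Ma}.
\item A matroid~$M$ of rank~$r$ satisfies $\eta(M)\ge r$ \cite{Bj92}.
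\item If $\varphi\colon P\to P$ is order-preserving and $\varphi(x)\le x$ for all~$x$, then $\|P\|\simeq\|\varphi(P)\|$ \cite[Sec.\,10]{Bj95}.
\item If $P$ and $Q$ have least elements~$0$, then $\|(P\times Q)_{>(0,0)}\|\cong\|P_{>0}\|*\|Q_{>0}\|$ \cite[Sec.\,1]{Qu}.
\end{compactenum}

\begin{lemma}\label{lem:glue}
Let $K_0\subseteq K_1\subseteq\dots\subseteq K_s$ be subcomplexes of a contractible CW complex~$K_s$. Suppose that $K_j=K_{j-1}\cup Q_j$ for $j=1,\dots,s$, where $Q_j$ is a contractible subcomplex with $\eta(K_{j-1}\cap Q_j)\ge t$. Then $\eta(K_0)\ge t$.
\end{lemma}
\begin{proof}
We may assume $t\ge1$. With $L=K_{j-1}\cap Q_j$, the pair $(Q_j,L)$ is $(t-1)$-connected. Up to homotopy equivalence relative to~$L$, the complex~$Q_j$ therefore arises from~$L$ by attaching cells of dimension at least~$t$ \cite[Sec.\,4.1]{Ha}. Hence each pair $(K_j,K_{j-1})$ is $(t-1)$-connected, and so is $(K_s,K_0)$. As $K_s$ is contractible, $K_0$ is $(t-2)$-connected.
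\end{proof}

The next statement is Volovikov's lemma for a transitive elementary abelian subgroup of~$\Sk$. Such a subgroup acts on the sphere without fixed points.

\begin{lemma}[Volovikov \cite{Vo}]\label{lem:vol}
Let $k$ be a prime power, let $m\ge1$, and let $Z$ be a finite free $\Sk$-CW complex with $\eta(Z)\ge(k-1)m+1$. Then there is no $\Sk$-equivariant map $Z\to S(W_k^{\oplus m})$.
\end{lemma}

We also need two simple sources of equivariant maps. Write $\Delta_{k,n}=(U_{1,n})^{*k}_\Delta$ for the chessboard complex with $k$ rows and $n$ columns.

\begin{lemma}\label{lem:chess}
For $k\ge2$ there is an $\Sk$-equivariant map $\Delta_{k,2k-2}\to S(W_k)$.
\end{lemma}
\begin{proof}
Give $k-1$ columns the sign~$+$ and the others the sign~$-$. Send the vertex $(e,i)$ to the $i$-th unit vector of~$\R^k$ multiplied by the sign of~$e$, and extend affinely. A face has at most one vertex in each row, so no point is mapped to~$0$. A point whose image has $k$ equal non-zero coordinates would need $k$ distinct columns of the same sign. Thus the image avoids the diagonal, and we can project to~$W_k$ and normalize.
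\end{proof}

\begin{lemma}[General position]\label{lem:generic}
Let $k\ge 2$. If any $k$ pairwise disjoint faces of~$\Sigma$ have at most $(k-1)(d+1)$ vertices in total, then $\TT(\Sigma,d)<k$.
\end{lemma}
\begin{proof}
Consider maps that are affine on faces, and fix $k$ disjoint non-empty faces with $s$ vertices in total. A choice of one point in each face has $s-k<(k-1)d$ parameters. For each choice, the coincidence of the $k$ images imposes $(k-1)d$ independent linear conditions on the images of the vertices. So almost every such map has no Tverberg $k$-partition.
\end{proof}

\section{Proof of the main result}
\label{sec:main}

In Sections \ref{sub:def} to \ref{sub:Z}, $M$ is a loopless matroid of rank $r\ge1$ on a set~$E$ of $n$ elements, and $k\ge2$.

\subsection{The poset of equispanning tuples}
\label{sub:def}

Let $\cC(E)$, or just~$\cC$, be the poset of all tuples $A=(A_1,\dots,A_k)$ of pairwise disjoint subsets of~$E$, ordered by componentwise inclusion. We identify~$A$ with $\bigcup_iA_i\times\{i\}$. Then $\cC$ consists of the subsets of $V=E\times[k]$ that meet each column at most once.

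\begin{definition}
A tuple $A\in\cC$ is \emph{equispanning} if $\cl(A_1)=\dots=\cl(A_k)$. Let $\widehat P(M)$ be the poset of equispanning tuples, and let $P(M)=\widehat P(M)\setminus\{\emptyset\}$.
\end{definition}

Since $M$ has no loops, all entries of a tuple in $P(M)$ are non-empty. So $\Sk$ acts freely on $P(M)$ and on its order complex.

\begin{theorem}[Connectivity of $P(M)$]\label{thm:poset}
We have $\eta(\|P(M)\|)\ge n-kr+1$.
\end{theorem}

For $r=1$ the poset $P(M)$ is the face poset of the deleted product of a simplex, and the theorem is \cite[Lem.\,1]{BSS}. Related posets, in which the faces of a complex are required to have large rank in a matroid, were studied by Wdowinski \cite{Wd}. For the bound above it is essential that the common closure may vary.

We first replace $P(M)$ by an up-set of~$\cC$. For $A\in\cC$ define flats
\[
G_0(A)=E,\qquad G_{t+1}(A)=\bigcap_{i=1}^k\cl\big(A_i\cap G_t(A)\big).
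\]
They decrease with~$t$, and hence stabilize at a flat $G_\infty(A)$. If $A\subseteq B$, then $G_t(A)\subseteq G_t(B)$ for all~$t$. Therefore
\[
\cU=\{A\in\cC: G_\infty(A)\neq\emptyset\}
\]
is an up-set.

\begin{lemma}\label{lem:core}
The complexes $\|\cU\|$ and $\|P(M)\|$ are homotopy equivalent.
\end{lemma}
\begin{proof}
For $A\in\cU$ put $\varphi(A)=(A_1\cap G_\infty(A),\dots,A_k\cap G_\infty(A))$. Every entry of $\varphi(A)$ has closure $G_\infty(A)\ne\emptyset$, so $\varphi(A)\in P(M)$. If $A\in P(M)$, then $G_\infty(A)$ is the common closure of its entries, so $A\in\cU$ and $\varphi(A)=A$. The map~$\varphi$ is order-preserving with $\varphi(A)\subseteq A$. Now apply (F3).
\end{proof}

\subsection{A decomposition of the complement of $\cU$}

Let $\cD=\cC\setminus\cU$. We partition~$\cD$ into classes that can be added to~$\cU$ one at a time. The partition is modeled on Crapo's decomposition of a Boolean lattice by basis activities \cite{Cr}, except that the order of the ground set depends on the tuple.

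Let $N$ be the matroid on~$V$ that is the direct sum of $k$ copies of~$M$, one in each row. It has rank~$kr$. Fix a linear order on~$V$. For $A\in\cD$ define the \emph{depth} of $e\in E$ by
\[
\delta_A(e)=\max\{t: e\in G_t(A)\},
\]
which is finite since $G_\infty(A)=\emptyset$. Let $<_A$ be the linear order that sorts the elements $(e,i)$ of~$V$ by decreasing depth of~$e$, with ties broken by the fixed order. Every set $G_t(A)\times[k]$ is an initial segment of~$<_A$. Put
\begin{align*}
I_A&=\big\{v\in A: v\notin\cl_N\{u\in A: u<_Av\}\big\},\\
T_A&=\big\{v\in V: v\in\cl_N\{u\in I_A: u\le_Av\}\big\}.
\end{align*}
Thus $I_A$ is the greedy basis of~$A$ in~$N$. It consists of the positions at which $\rk_N(A\cap S)$ increases as the initial segment~$S$ grows. We have $I_A\subseteq A\subseteq T_A$, and
\begin{equation}\label{eq:segments}
\cl_N(I_A\cap S)=\cl_N(A\cap S)=\cl_N(T_A\cap S)\quad\text{for every initial segment $S$ of $<_A$.}
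\end{equation}
Call $A,B\in\cD$ \emph{equivalent} if $\delta_A=\delta_B$ and $I_A=I_B$.

\begin{proposition}\label{prop:classes}\mbox{}
\begin{compactenum}[\normalfont (i)]
\item The equivalence class of $A\in\cD$ is $\{B\in\cC: I_A\subseteq B\subseteq T_A\}$.
\item For $A\in\cD$, the set $T_A$ contains no full column, and $|I_A|\le kr-1$.
\item The classes can be numbered $\cD_1,\dots,\cD_s$ so that $\cU\cup\cD_1\cup\dots\cup\cD_j$ is an up-set of~$\cC$ for each~$j$.
\end{compactenum}
\end{proposition}
\begin{proof}
(i) If $B$ is equivalent to~$A$, then $T_B=T_A$, and so $I_A\subseteq B\subseteq T_A$. Conversely, let $B\in\cC$ satisfy these inclusions. By \eqref{eq:segments} we have $\cl_N(B\cap S)=\cl_N(A\cap S)$ for every initial segment~$S$ of~$<_A$. For $S=G_t(A)\times[k]$ this says that
\[
\cl\big(B_i\cap G_t(A)\big)=\cl\big(A_i\cap G_t(A)\big)\qquad\text{for all } i\in[k].
\]
By induction on~$t$ it follows that $G_t(B)=G_t(A)$ for all~$t$. Hence $B\in\cD$ and $\delta_B=\delta_A$, and the orders $<_A$ and $<_B$ agree. Since $A\cap S$ and $B\cap S$ have equal rank for all initial segments~$S$, also $I_B=I_A$.

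(ii) Let $e\in E$ have depth~$t$. As $e\notin G_{t+1}(A)$, there is an~$i$ with $e\notin\cl(A_i\cap G_t(A))$. So $(e,i)$ lies in the initial segment $S=G_t(A)\times[k]$, but not in $\cl_N(A\cap S)$. By \eqref{eq:segments} it does not lie in~$T_A$. If $|I_A|=kr$, then every~$A_i$ spans~$M$ and $G_\infty(A)=E$, contrary to $A\in\cD$.

(iii) Assign to $A\in\cD$ the pair
\[
\omega(A)=\Big(\sum_{e\in E}\delta_A(e),\ \sum_S\rk_N(A\cap S)\Big),
\]
where $S$ runs over the initial segments of~$<_A$. This pair is constant on classes. Let $A\subseteq B$ be in~$\cD$. Then $\delta_A\le\delta_B$ pointwise. If $\delta_A=\delta_B$, then the two orders agree and $\rk_N(A\cap S)\le\rk_N(B\cap S)$ for all~$S$, with equality throughout only if $I_A=I_B$. So either $A$ and $B$ are equivalent, or $\omega(A)$ is lexicographically smaller than~$\omega(B)$. It therefore suffices to number the classes by weakly decreasing~$\omega$.
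\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poset}]
Let $\cU_j=\cU\cup\cD_1\cup\dots\cup\cD_j$. Then $\cU_0=\cU$, and $\|\cU_s\|=\|\cC\|$ is a cone. Fix $j\ge1$ and let $I=I_A$ and $T=T_A$ for some $A\in\cD_j$. Since $\cU_j$ is an up-set and $I$ is the least element of~$\cD_j$, we have $\cU_j=\cU_{j-1}\cup\cC_{\ge I}$. Thus $\|\cU_j\|$ is the union of $\|\cU_{j-1}\|$ and the cone $\|\cC_{\ge I}\|$. Their intersection is the order complex of
\[
\mathcal L=\cC_{\ge I}\setminus\cD_j=\{B\in\cC: I\subseteq B,\ B\not\subseteq T\}.
\]
Apply (F3) to the map $B\mapsto I\cup(B\setminus T)$ from $\mathcal L$ to itself. Its image is isomorphic to the poset of non-empty faces of the join of the discrete sets $(\{e\}\times[k])\setminus T$, taken over the $n-|I|$ columns that do not meet~$I$. By Proposition~\ref{prop:classes}(ii) these sets are non-empty, so (F1) gives
\[
\eta(\|\mathcal L\|)\ge n-|I|\ge n-kr+1.
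\]
Lemmas \ref{lem:glue} and \ref{lem:core} complete the proof.
\end{proof}

\subsection{The configuration space $Z_k(M)$}
\label{sub:Z}

For $A\in\widehat P(M)$ let
\[
J(A)=(M|A_1)*\dots*(M|A_k).
\]
This is a subcomplex of $M^{*k}_\Delta$, since the $A_i$ are disjoint. It grows with~$A$, and $J(\emptyset)$ is the empty space.

\begin{definition}
Let $Z_k(M)$ be the subcomplex
\[
Z_k(M)=\bigcup_{A\in P(M)}\|P(M)_{\ge A}\|\times J(A)
\]
of the product cell complex $\|P(M)\|\times M^{*k}_\Delta$.
\end{definition}

The diagonal action of~$\Sk$ preserves $Z_k(M)$. It permutes the cells freely, because it does so in the first factor. The projection to the second factor is an equivariant map $Z_k(M)\to M^{*k}_\Delta$. The following proof adapts Quillen's fiber argument \cite[Sec.\,9]{Qu}.

\begin{proposition}\label{prop:Z}
Suppose that every flat $F\neq E$ of~$M$ satisfies
\begin{equation}\label{eq:flats}
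|E\setminus F|\ge2k\,(r-\rk F)-1.
\end{equation}
Then $\eta(Z_k(M))\ge kr$.
\end{proposition}
\begin{proof}
Write $\widehat P=\widehat P(M)$ and $Z=Z_k(M)$. Inside $\|\widehat P\|\times\cone(M^{*k}_\Delta)$ consider the contractible subcomplexes
\[
Q_A=\|\widehat P_{\ge A}\|\times\cone J(A)\qquad\text{for } A\in\widehat P,
\]
where the cone over the empty space is the apex. Their union contains~$Z$. It deformation retracts along the cone lines onto $\|\widehat P\|\times\{\text{apex}\}$, so it is contractible.

Add the complexes~$Q_A$ to~$Z$ one at a time, in order of weakly decreasing size of~$A$. Let $(x,u)\in Q_A$, and let $B\supseteq A$ be the least element of the chain that carries~$x$. If $B\neq A$, then $(x,u)$ lies in~$Q_B$, which was added earlier. If $B=A$, then $(x,u)$ lies in no earlier~$Q_{A'}$, and it lies in~$Z$ if and only if $u\in J(A)$. Hence $Q_A$ is attached along
\[
\big(\|\widehat P_{>A}\|\times\cone J(A)\big)\cup\big(\|\widehat P_{\ge A}\|\times J(A)\big)\ \cong\ \|\widehat P_{>A}\|*J(A),
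\]
where we use that $\|\widehat P_{\ge A}\|$ is the cone over $\|\widehat P_{>A}\|$. By Lemma~\ref{lem:glue} it is enough to show that this join has $\eta\ge kr$.

Let $F$ be the common closure of the entries of~$A$. By (F1) and (F2) we have $\eta(J(A))\ge k\rk F$, which settles the case $F=E$. Let $F\ne E$ and put $R=F\setminus(A_1\cup\dots\cup A_k)$. A tuple $B\supseteq A$ in~$\cC$ can be written uniquely as $B_i=A_i\cup C_i\cup D_i$ with $C\in\cC(R)$ and $D\in\cC(E\setminus F)$. Then
\[
\cl(B_i)=\cl(F\cup D_i)=F\cup\cl_{M/F}(D_i).
\]
So $B$ is equispanning in~$M$ if and only if $D$ is equispanning in~$M/F$, that is,
\[
\widehat P_{\ge A}\cong\cC(R)\times\widehat P(M/F).
\]
The matroid $M/F$ is loopless of rank $r-\rk F\ge1$. From (F4), (F1), Theorem~\ref{thm:poset}, and \eqref{eq:flats} we obtain
\[
\eta(\|\widehat P_{>A}\|)\ge\eta(\|P(M/F)\|)\ge|E\setminus F|-k(r-\rk F)+1\ge k(r-\rk F).
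\]
By (F1), the join with $J(A)$ has $\eta\ge kr$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The optimality statements rest on one family of examples.

\begin{lemma}\label{lem:example}
Let $k\ge2$ and $1\le r\le m$. Let $L_{k,r,m}$ be the truncation to rank~$r$ of the direct sum of $m$ copies of $U_{1,2k-2}$. Then $L_{k,r,m}$ has $\lfloor 2(k-1)m/r\rfloor$ disjoint bases, and there is an $\Sk$-equivariant map $(L_{k,r,m})^{*k}_\Delta\to S(W_k^{\oplus m})$.
\end{lemma}
\begin{proof}
List the $2(k-1)m$ elements by cycling through the $m$ summands. Any $r$ consecutive elements form a basis, which gives the first claim. The deleted join is an invariant subcomplex of $(\Delta_{k,2k-2})^{*m}$. By Lemma~\ref{lem:chess} the latter maps equivariantly to $S(W_k)^{*m}\cong S(W_k^{\oplus m})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $M$ is loopless. Inequality \eqref{eq:packing} with $b=2k$ implies \eqref{eq:flats}. By Proposition~\ref{prop:Z} we can take $Z=Z_k(M)$.

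For the second statement consider $L_{k,k,k+1}$, which has rank $r=k$. It has $\lfloor2k-2/k\rfloor=2k-1$ disjoint bases, and its deleted join maps equivariantly to $S(W_k^{\oplus(k+1)})$. A complex~$Z$ as in the theorem would have $\eta(Z)\ge k^2=(k-1)(k+1)+1$. For a prime power~$k$ this contradicts Lemma~\ref{lem:vol}.
\end{proof}

\section{Further results}
\label{sec:further}

\subsection{A topological Tverberg theorem for matroids}

To handle fewer than $2k$ bases, we add parallel classes to~$M$ and truncate so that Proposition~\ref{prop:Z} applies. Each new class costs one copy of~$W_k$ in the test space, in the spirit of the constraint method \cite{BFZ}.

\begin{proof}[Proof of Theorem \ref{thm:tverberg}]
We may assume that $M$ is loopless and that $b\le2k$. Put $m=d+1$, so that $br\ge2(k-1)m+1$. Choose an integer $t\ge0$ with $m+t\equiv1\pmod k$, and define the positive integer~$r'$ by
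\[
kr'=(k-1)(m+t)+1.
\]
From $2kr\ge br>2(k-1)m$ we get $kr\ge(k-1)m+1$, and hence $r'\le r+t$. Let $M'$ be the truncation to rank~$r'$ of the direct sum of~$M$ and $t$ copies of $U_{1,2k-2}$, and let $E'$ be its ground set.

A flat $F'\ne E'$ of~$M'$ is the union of a flat~$F$ of~$M$ and some number~$j$ of the new summands, and its rank is $\rk F+j$. By \eqref{eq:packing} and $b\le 2k$,
\begin{align*}
|E'\setminus F'|&\ge b(r-\rk F)+(2k-2)(t-j)\\
&\ge2(k-1)(m+t)+1-2k(\rk F+j)\ =\ 2k\big(r'-(\rk F+j)\big)-1.
\end{align*}
Proposition~\ref{prop:Z} gives $\eta(Z_k(M'))\ge(k-1)(m+t)+1$. If the map \eqref{eq:test} existed for~$M$, then together with Lemma~\ref{lem:chess} it would give equivariant maps
\[
Z_k(M')\longrightarrow(M')^{*k}_\Delta\subseteq M^{*k}_\Delta*(\Delta_{k,2k-2})^{*t}\longrightarrow S(W_k^{\oplus m})*S(W_k)^{*t}\cong S\big(W_k^{\oplus(m+t)}\big).
\]
This contradicts Lemma~\ref{lem:vol}.

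Now let $r\le m$, and suppose that \eqref{eq:cond} fails. Then $br\le2(k-1)m$ or $kr\le(k-1)m$. In the first case take the matroid $L_{k,r,m}$ of Lemma~\ref{lem:example}. In the second case Lemma~\ref{lem:generic} applies to every matroid of rank~$r$, so the map \eqref{eq:test} exists for all of them.
\end{proof}

Combined with Lemma~\ref{lem:generic}, the theorem shows that with $2k$ disjoint bases only the rank matters.

\begin{corollary}
Let $k\ge 2$ be a prime power and let $M$ be a matroid of rank~$r\ge 1$ with $2k$ disjoint bases. Then $\TT(M,d)\ge k$ if and only if $k(r-1)\ge(k-1)d$.
\end{corollary}

\subsection{The optimal topological Radon theorem for matroids}

\begin{corollary}\label{cor:radon}
Let $d,r\ge1$ and $b\ge2$ be integers. Every matroid~$M$ of rank~$r$ with $b$ disjoint bases satisfies $\TT(M,d)\ge2$ if and only if
\[
d\le\begin{cases}
r-1&\text{for } b=2,\\
\lceil3r/2\rceil-2&\text{for } b=3,\\
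2r-2&\text{for } b\ge4.
\end{cases}
\]
\end{corollary}
\begin{proof}
We first show that the bounds are necessary. The boundary of the $r$-dimensional cross-polytope is a matroid with two disjoint bases that embeds into~$\R^r$. For $m=\lceil3r/2\rceil$, the matroid $L_{2,r,m}$ has three disjoint bases. It is a proper subcomplex of the boundary of the $m$-dimensional cross-polytope, so it embeds into~$\R^{m-1}$. Finally, every matroid of rank~$r$ embeds into~$\R^{2r-1}$.

For $b\ge3$, sufficiency is the case $k=2$ of Theorem~\ref{thm:tverberg}. For $b=2$ we use the device of Sober\'on \cite[Lem.\,2]{So}. We may assume that $d=r-1$. Let $B$ and~$B'$ be disjoint bases, let $a\in B'$, and let $\Sigma$ be the boundary of the $(d+1)$-simplex on $B\cup\{a\}$. Define $g\colon\Sigma\to M$ to be the identity on the face~$B$. Extend it over the faces $\sigma\ni a$, by induction on their dimension, so that $g(\sigma)\subseteq M|(\sigma\cup B')$. This is possible since these restrictions are $(d-1)$-connected by (F2). Given $f\colon M\to\R^d$, the topological Radon theorem \cite{BB} yields points $x,x'$ in disjoint faces of~$\Sigma$ with $f(g(x))=f(g(x'))$. At most one of the two faces contains~$a$, so $g(x)$ and $g(x')$ lie in disjoint faces of~$M$.
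\end{proof}

\subsection{The topological Tverberg number in fixed dimension}

To prove Theorem~\ref{thm:fixed} we find a point that is covered by a large fractional packing of faces with small weight on each pair of vertices. We then round the packing by the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{quote}
{\small
\textbf{Kahn's Theorem \cite{Ka}.} \emph{For every $r\ge1$ and $\eps>0$ there is a $\delta>0$ with the following property. Let $H$ be a finite family of non-empty sets of size at most~$r$, and let $t\colon H\to\R_{\ge0}$ satisfy
\begin{equation}\label{eq:lp}
\sum_{\sigma\ni e}t(\sigma)\le1\quad\text{for all } e,\qquad\sum_{\sigma\supseteq\{e,e'\}}t(\sigma)\le\delta\quad\text{for all } e\ne e'.
\end{equation}
Then $H$ contains at least $(1-\eps)\sum_\sigma t(\sigma)$ pairwise disjoint sets.}}
\end{quote}

The topological input is a fixed point lemma of Kakutani type. It is close in spirit to the matroidal KKM theorem of McGinnis \cite{Mc}. For $z\in\R^E$ and $S\subseteq E$ we write $z(S)=\sum_{e\in S}z(e)$.

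\begin{lemma}\label{lem:fix}
Let $M$ be a matroid of rank $d+1$ on~$E$ and let $Q\subseteq\R^d$ be a cube. Let $f\colon M\to Q$ and $Q\to\R^E$, $y\mapsto z_y$, be continuous. Then there are a point $y\in Q$ and a basis~$B$ of minimum $z_y$-weight with $y\in f(B)$.
\end{lemma}
\begin{proof}
By the greedy algorithm, a basis has minimum weight if and only if it contains a basis of each sublevel set of the weight function. So the bases of minimum weight depend only on the weak order of the weights. They are the bases of a matroid of rank $d+1$, namely the direct sum of the minors of~$M$ between consecutive sublevel sets.

Let $\gamma>0$, and let $y\mapsto z'_y$ be a piecewise linear map that is uniformly $\gamma$-close to $y\mapsto z_y$. Triangulate~$Q$ with mesh less than~$\gamma$ so that each difference $z'_y(e)-z'_y(e')$ has constant sign on the relative interior of each simplex~$\tau$. Let $M_\tau\subseteq M$ be the matroid of the bases of minimum $z'_y$-weight for $y$ in this relative interior. If $\tau'$ is a face of~$\tau$, then $M_\tau\subseteq M_{\tau'}$ by continuity.

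To a simplex $\tau_0\subset\dots\subset\tau_j$ of the barycentric subdivision assign the $(d-1)$-connected complex~$M_{\tau_0}$. This assignment preserves inclusions. By induction over the skeleta there is thus a map $g\colon Q\to M$ that sends each simplex into its assigned complex. By Brouwer's theorem $f\circ g$ has a fixed point~$y$. Then $y\in f(B)$ for a basis~$B$ that has minimum $z'_{y'}$-weight at some point~$y'$ within distance~$\gamma$ of~$y$. Now let $\gamma\to0$, and pass to a subsequence along which $B$ is constant and $y$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $0<\eps<\frac12$. It suffices to prove the bound $(1-2\eps)b$. Put $r=d+1$, take $\delta$ from Kahn's theorem, and set $L=3^dr$ and $\gamma=\eps/(4L^2)$. Let $b$ be so large that
\begin{equation}\label{eq:blarge}
\frac{2\sqrt b}{\delta}+\frac{2L\sqrt b}{\gamma}\le\frac{\eps b}2.
\end{equation}
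Fix $b$ disjoint bases of~$M$, which we call the \emph{given} bases. Let $f\colon M\to\R^d$ be continuous and let $Q$ be an axis-parallel cube containing $f(M)$. For $y\in Q$ let $H_y$ be the family of faces~$\sigma$ with $y\in f(\sigma)$. Assume for a contradiction that every family of pairwise disjoint sets in any~$H_y$ has fewer than $(1-2\eps)b$ members.

\smallskip
\emph{Step 1: Dual weights.} By Kahn's theorem, each $t\colon H_y\to\R_{\ge0}$ satisfying \eqref{eq:lp} has total weight less than $(1-\eps)b$. By linear programming duality there are non-negative weights $w_y$ on the elements and $\lambda_y$ on the two-element subsets of~$E$ with
\begin{equation}\label{eq:dual}
w_y(\sigma)+\lambda_y(\sigma)\ge1\quad\text{for all }\sigma\in H_y,\qquad w_y(E)+\delta\lambda_y(E)\le(1-\eps)b.
\end{equation}
Here $\lambda_y(S)$ is the total weight of the pairs contained in~$S$. The images of faces are closed, so $H_{y'}\subseteq H_y$ for all $y'$ near~$y$. Weights that satisfy \eqref{eq:dual} at~$y$ thus do so in a neighborhood of~$y$. Since the conditions are convex, a partition of unity lets us choose $w_y$ and $\lambda_y$ continuously in~$y$.

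We measure distances in~$Q$ in the maximum norm. Subdivide~$Q$ into cubes of side~$h$, with $h$ so small that $w_y$ and~$\lambda_y$ change by at most~$\gamma$ in the $\ell_1$-norm between points at distance at most~$h$. Call the vertices of these cubes \emph{grid points}.

\smallskip
\emph{Step 2: A light basis at each grid point.} We go through the grid points~$x$ in some order, and for each of them select a basis~$B_x$ element by element. While $B_x$ is being selected, an element~$e$ is \emph{forbidden} if
\begin{compactenum}[(a)]
\item its degree $\sum_{e'\ne e}\lambda_x(\{e,e'\})$ exceeds $\sqrt b$, or
\item $\lambda_x(\{e,e'\})>\gamma$ for some $e'\ne e$ that has already been selected for a grid point at distance at most~$h$ from~$x$, including $x$ itself.
\end{compactenum}
In each step we select an element of least $w_x$-weight among those that are not forbidden and lie outside the closure of the elements selected for~$x$ so far.

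As $\lambda_x(E)\le b/\delta$, rule~(a) forbids at most $2\sqrt b/\delta$ elements. In rule~(b) there are at most~$L$ elements~$e'$. Each had degree at most~$\sqrt b$ where it was selected, and so has degree at most $\sqrt b+\gamma\le2\sqrt b$ at~$x$. Hence rule~(b) forbids at most $2L\sqrt b/\gamma$ elements. By \eqref{eq:blarge}, at any time at least $(1-\eps/2)b$ of the given bases contain no forbidden element. In particular, the selection can always be continued.

The forbidden set only grows during the selection of~$B_x$. By averaging, some given basis~$B^*$ avoids it throughout and satisfies $w_x(B^*)\le(1-\eps)/(1-\eps/2)\le1-\eps/2$. In step~$j$, at least one of the $j$ lightest elements of~$B^*$ is eligible. So the element selected in step~$j$ weighs at most as much as the $j$-th lightest element of~$B^*$, and
\begin{equation}\label{eq:light}
w_x(B_x)\le1-\eps/2.
\end{equation}

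For $y\in Q$ let $S_y$ be the union of the bases~$B_x$ over the grid points~$x$ at distance less than~$h$ from~$y$. Any two of these grid points are at distance at most~$h$, and $|S_y|\le L$. For distinct $e,e'\in S_y$, rule~(b) applied to the later of their two selections gives $\lambda_y(\{e,e'\})\le2\gamma$. Therefore
\begin{equation}\label{eq:pairs}
\lambda_y(S_y)\le L^2\gamma=\eps/4.
\end{equation}

\smallskip
\emph{Step 3: The fixed point.} Let $\pi_y(e)$ be the minimum of~$1$ and of the numbers
\[
\max\{0,\ 2\|x-y\|_\infty/h-1\}
\]
for all grid points~$x$ with $e\in B_x$. Then $\pi_y$ is non-negative and continuous in~$y$. It equals~$1$ outside~$S_y$, and it vanishes on~$B_x$ if $x$ is a grid point nearest to~$y$. Apply Lemma~\ref{lem:fix} to $z_y=w_y+\pi_y$. We obtain a point~$y$ and a basis $B\in H_y$ of minimum $z_y$-weight. If $x$ is a grid point nearest to~$y$, then \eqref{eq:light} gives
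\[
w_y(B)+\pi_y(B)\le z_y(B_x)=w_y(B_x)\le1-\eps/2+\gamma<1-\eps/4.
\]
In particular $B\subseteq S_y$. With \eqref{eq:pairs} we get $w_y(B)+\lambda_y(B)<1$, which contradicts \eqref{eq:dual}.
\end{proof}

\subsection{Failure of Conjecture \ref{conj:bkm} for general $k$}

Finally we show that our results could not have been derived from the connectivity of the deleted join itself. The following matroids generalize the family~$M_r$ of \cite{BHZ}, which is the case $k=2$ and $j=c=1$.

\begin{proposition}\label{prop:failure}
Let $b,c,j,k,r$ be positive integers with $j<k$, $b\ge2k-j$, and $cb=jr$. Let $M$ be the truncation to rank~$r$ of the direct sum of $U_{cb,cb}$ and $r-c$ copies of~$U_{1,b}$. Then $M$ has $b$ disjoint bases, and
\[
\widetilde H_{kr-(k-j)c-1}\big(M^{*k}_\Delta;\Z/p\big)\ne0\qquad\text{for every prime } p.
\]
\end{proposition}
\begin{proof}
Note that $c<r$, since $b>j$. Let $K$ be the ground set of $U_{cb,cb}$, and call the ground sets of the other summands \emph{blocks}. Any $c$ elements of~$K$ together with one element from each block form a basis. This gives $b$ disjoint bases.

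Partition~$K$ into sets $K_1,\dots,K_j$ of size~$r$. For $i\le j$ choose an element~$a_i$ of the first block, and let $S_i\subseteq M$ be the boundary of the simplex on $K_i\cup\{a_i\}$. For $j<i\le k$ choose two elements from each block, and let $S_i\subseteq M$ be the join of these $r-c$ pairs. As $b\ge j+2(k-j)$, all chosen elements can be taken distinct. Then $S_1*\dots*S_k$ is a sphere of dimension $kr-(k-j)c-1$ in $M^{*k}_\Delta$.

Take a facet of this sphere whose first $j$ rows are $K_1,\dots,K_j$. These rows are bases. Each other row meets every block, so it could be extended only by an element of~$K$, and all of those are in use. The facet is thus a maximal face of $M^{*k}_\Delta$, and the fundamental cycle of the sphere is not a boundary.
\end{proof}

For $j=k-1$, $c=1$, and $r\ge3$ we obtain matroids of rank~$r$ with $(k-1)r$ disjoint bases whose $k$-fold deleted join is not $(kr-2)$-connected. Hence Conjecture~\ref{conj:bkm} fails for every $k\ge2$.

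For $j=c=\lfloor k/2\rfloor$ and $r=b=d+1$, with $2k\le b\le k^2/4$, the deleted join has homology in degree
\[
kr-\lfloor k^2/4\rfloor-1\le(k-1)(d+1)-1.
\]
Its connectivity is then smaller than the dimension of the sphere in \eqref{eq:test}. This explains the square root in the bound of \cite{BKM}. For prime powers~$k$, Theorem~\ref{thm:tverberg} nevertheless gives $\TT(M,d)\ge k$ for these matroids.

\end{document}
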